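\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inj}{\mathrm{inj}}

\begin{document}

\title{\bf Injective edge coloring and list injective edge coloring of graphs with large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{injective edge coloring} of a graph gives different colors to any two edges that are at distance $2$ or lie on a common triangle. Equivalently, each color class is an induced star forest. The least number of colors needed is the \emph{injective chromatic index}.

Miao, Song and Yu [Discrete Appl. Math. 310 (2022) 65--74] conjectured that this index is at most $\Delta(\Delta-1)$ for graphs with maximum degree $\Delta$. We prove their conjecture for all $\Delta\ge10^{12}$. For sufficiently large $\Delta$ we show that $0.9\Delta^2$ colors suffice, even if they must be chosen from lists. The best previous bound for large $\Delta$ was $1.25\Delta^2$, inherited from strong edge coloring. Both results rest on a weighted double count that resembles one used by Lin and Lin for semistrong edge coloring.
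\end{abstract}

\section{Introduction}\label{sec:1}

All graphs are finite and simple. For a vertex $v$ of a graph $G$, we write $N(v)$ for its set of neighbors, $N[v]=N(v)\cup\{v\}$ and $d(v)=|N(v)|$. The maximum degree of $G$ is $\Delta$, and $[1,i]$ stands for $\{1,2,\dots,i\}$.

Two distinct edges $e$ and $f$ \emph{conflict} if a third edge joins an endvertex of $e$ to an endvertex of $f$. This happens exactly when $e$ and $f$ are at distance $2$ in the line graph or lie on a common triangle. An \emph{injective edge coloring} of $G$ is an edge coloring, not necessarily proper, in which conflicting edges have different colors. The \emph{injective chromatic index} $\chi'_{\inj}(G)$ is the least number of colors in such a coloring. The \emph{list injective chromatic index} $\mathrm{ch}'_{\inj}(G)$ is the least $K$ such that, whenever each edge is given a list of $K$ colors, an injective edge coloring can be chosen from the lists. Thus $\chi'_{\inj}(G)\le\mathrm{ch}'_{\inj}(G)$.

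Cardoso, Cerdeira, Cruz and Dominic \cite{CCCD} introduced this coloring in connection with packet radio networks. Axenovich, D\"orr, Rollin and Ueckerdt \cite{ADRU} studied the same parameter under the name \emph{induced star arboricity}.

An edge conflicts with at most $2(\Delta-1)^2$ others, and Ferdjallah, Kerdjoudj and Raspaud \cite{FKR} showed that $\chi'_{\inj}(G)\le2(\Delta-1)^2$ for $\Delta\ge3$. Kostochka, Raspaud and Xu \cite{KRX} proved the bound $O(\chi(G)\Delta\ln\Delta)$, which is much smaller for graphs of small chromatic number. In 2022, Miao, Song and Yu conjectured that about half of the general bound is always enough. (The triangle shows that $\Delta=2$ has to be excluded.)

\begin{conjecture}[Miao, Song and Yu \cite{MSY}]\label{conj:MSY}
Every graph $G$ with maximum degree $\Delta\ge3$ satisfies $\chi'_{\inj}(G)\le\Delta(\Delta-1)$.
\end{conjecture}

For general graphs with $\Delta\ge4$, Tian and Wang \cite{TW} recently obtained the bound $2(\Delta-1)^2-\Delta+3$. For large $\Delta$, better bounds come from \emph{strong} edge colorings, which are the proper injective edge colorings. Wang \cite{W} showed that $1.3332\Delta^2$ colors suffice for a strong edge coloring when $\Delta$ is large. Cheng and Wang \cite{CW} then proved the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture for $\Delta\ge1275$. This gives $\chi'_{\inj}(G)\le1.25\Delta^2$ in that range, which to our knowledge is the best bound so far.

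We prove Conjecture~\ref{conj:MSY} for all but finitely many values of $\Delta$.

\begin{theorem}\label{main-explicit}
Let $G$ be a graph with maximum degree $\Delta\ge10^{12}$. Then $\chi'_{\inj}(G)\le0.99\Delta^2<\Delta(\Delta-1)$.
\end{theorem}

For still larger $\Delta$ the coefficient can be lowered, and the result extends to lists.

\begin{theorem}\label{main-list}
There is a constant $\Delta_0$ such that every graph $G$ with maximum degree $\Delta\ge\Delta_0$ satisfies $\chi'_{\inj}(G)\le\mathrm{ch}'_{\inj}(G)\le0.9\Delta^2$.
\end{theorem}

Any two edges of the complete graph $K_{\Delta+1}$ conflict, so the coefficient cannot go below $\frac12$. For the size of a single color class, we show that this example is asymptotically the worst.

\begin{theorem}\label{main-forest}
Every graph $G$ with maximum degree $\Delta\ge3$ has an induced star forest with at least $\frac{2|E(G)|}{(\Delta+1)(\Delta+5)}$ edges.
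\end{theorem}

A related double count appears in the work of Lin and Lin \cite{LL} on another relaxation of strong edge coloring, the semistrong edge coloring. Refining an argument of Lu\v{z}ar, Mockov\v{c}iakov\'a and Sot\'ak \cite{LMS}, they need only about half as many colors as the greedy strong coloring. They sort the edges near an edge $uv$ into types, exclude most types in a first step, and treat the surviving type in a second step. The two steps fit into one palette because of a double count \cite[Observation~2]{LL}: an edge attached to $uv$ more than once is more expensive, but it also uses more of the degrees of the neighbors of $u$ and $v$.

Our proof also has two steps. Our first step chooses a random independent set of centers, and keeps an edge only if it joins a center to a private neighbor of that center. Two kept edges can then conflict only through their leaves. The price is that nearby edges tend to be kept together. Our bound on this correlation grows with the number of edges inside $N(u)\cup N(v)$, and a weighted double count, similar in spirit to theirs, shows that the same edges also remove possible conflicts. Our second step is a random assignment followed by greedy coloring.

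\medskip
\noindent{\bf Remark 1.} Conjecture~\ref{conj:MSY} cannot be deduced from a general bound on strong edge colorings, since $K_{\Delta,\Delta}$ needs $\Delta^2$ colors in such a coloring. Stars with more than one edge have to be used.

\medskip
\noindent{\bf Remark 2.} Several other ingredients have appeared before. Sparse random vertex sets and their private neighbors were used for injective edge coloring in \cite{KRX}. Distributing the edges at random among many star forests, which are then colored separately, is the approach of Luo, Yu and Zhou \cite{LYZ} to strong edge coloring of bipartite graphs; see also \cite{W}. The reweighting in Claim~\ref{claim:Y} is a variant of the fractional form of the Caro--Wei bound; see Kelly and Postle \cite{KP}. The main new ingredient is the estimate in Lemma~\ref{lemma:load}.

\medskip
Section~\ref{sec:2} collects the tools and defines the random star forest. Section~\ref{sec:3} proves the main estimate, and Section~\ref{sec:4} proves the three theorems. Section~\ref{sec:5} discusses what remains open.

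\section{Preliminaries and notation}\label{sec:2}

We use the Chernoff--Hoeffding bounds and the Lov\'asz Local Lemma in the following standard forms.

\begin{lemma}\label{lemma:chernoff}
Let $Z$ be a sum of independent random variables with values between $0$ and $b$, and let $\mu>0$ and $0<\delta\le1$.
\begin{itemize}
\item If $\E Z\ge\mu$, then $\Pr(Z\le(1-\delta)\mu)\le\exp(-\delta^2\mu/(2b))$.
\item If $\E Z\le\mu$, then $\Pr(Z\ge(1+\delta)\mu)\le\exp(-\delta^2\mu/(3b))$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lemma:LLL}
Consider finitely many events, each of probability at most $P$ and each mutually independent of all but at most $d\ge1$ of the others. If $4Pd\le1$, then with positive probability none of them occurs.
\end{lemma}

The next result is needed only for Theorem~\ref{main-list}. It is the list coloring case of a theorem on independent transversals.

\begin{theorem}[Glock and Sudakov \cite{GS}; Kang and Kelly \cite{KK}]\label{thm:average}
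For every $\varepsilon>0$, the following holds for all sufficiently large $D$. Let $H$ be a graph in which each vertex $z$ has a list $L(z)$ such that $|L(z)|\ge(1+\varepsilon)D$ and
\[
\sum_{\alpha\in L(z)}\bigl|\{z'\in N_H(z):\alpha\in L(z')\}\bigr|\le D\,|L(z)|.
\]
Then $H$ has a proper vertex coloring from these lists.
\end{theorem}

Every graph with maximum degree $\Delta$ is an induced subgraph of a $\Delta$-regular graph: take two copies, join the two copies of each vertex of degree less than $\Delta$, and repeat. This does not change which pairs of original edges conflict. Unless stated otherwise, we therefore assume that $G$ is $\Delta$-regular with $\Delta\ge3$. Put
\[
k=\Delta-1,\quad Q=1.03(\Delta+1),\quad \theta=0.85,\quad \lambda=\exp(\theta),\quad p=1-\lambda^{-1}.
\]
We will use the numerical bounds
\begin{equation}\label{eq:constants}
\lambda<2.35,\qquad p>0.5725,\qquad \theta/p<1.485.
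\end{equation}

An \emph{arc} is an ordered pair $(u,v)$ of adjacent vertices, and $v$ is its \emph{leaf}. For an arc $(u,v)$, let
\[
T(u,v)=N(u)\cap N(v),\qquad S(u,v)=N(v)\setminus N[u].
\]
These two sets partition $N(v)\setminus\{u\}$, so their sizes add up to $k$.

Give each vertex $z$ an independent random \emph{label} $\tau(z)$ with $\Pr(\tau(z)>r)=\exp(-r/k)$ for $r\ge0$. A vertex is \emph{active} if its label is at most $\theta$. A given set $U$ contains no active vertex with probability $\lambda^{-|U|/k}$. A \emph{center} is an active vertex whose label is smaller than the labels of all its neighbors, so no two centers are adjacent.

An arc $(u,v)$ is \emph{good} if $u$ is a center and $S(u,v)$ contains no active vertex. An edge is \emph{good} if one of its two arcs is good. The two arcs of an edge are never both good.

\begin{observation}\label{obs:types}
Let $(u,v)$ be a good arc. Then $u$ is the only center in $N[v]$. If $(x,w)$ is a good arc and $xw$ conflicts with $uv$, then $vw\in E(G)$, and $(x,w)$ is of one of the following types.
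\begin{itemize}
\item Type $1$: $w\in T(u,v)$ and $x=u$.
\item Type $2$: $w\in S(u,v)$ and $x\notin N[u]\cup N[v]$.
\end{itemize}
In particular, at most $k$ good edges conflict with $uv$.
\end{observation}
\begin{proof}
Each vertex of $N[v]\setminus\{u\}$ is adjacent to $u$ or lies in $S(u,v)$, so it is not a center. In the same way, $x$ is the only center in $N[w]$.

Let $g$ be a third edge joining $uv$ to $xw$. Centers are not adjacent, so $g\ne ux$. If $g=uw$, then $u=x$ and hence $g=xw$, which is excluded. Symmetrically, $g\ne vx$. Thus $g=vw$, and $w\ne u$. If $w\in T(u,v)$, then $u$ is a center in $N[w]$, so $x=u$. If $w\in S(u,v)$, then $x$ is a center different from $u$, so it lies in neither $N[u]$ nor $N[v]$. The last assertion holds because each $w$ is the leaf of at most one good arc.
\end{proof}

Define the \emph{weight} of an arc by
\[
X(u,v)=\begin{cases}\lambda^{|S(u,v)|/k},&\text{if $(u,v)$ is good,}\\ 0,&\text{otherwise.}\end{cases}
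\]
For an edge $e=uv$, let $X(e)=X(u,v)+X(v,u)$, and let $C(e)$ be the set of edges that conflict with $e$. The \emph{load} of $e$ is
\[
\ell(e)=\sum_{f\in C(e)}X(f).
\]
A given vertex is a center with probability
\begin{equation}\label{eq:rho}
\rho=\int_0^\theta\frac1k\exp\Bigl(-\frac{(\Delta+1)r}{k}\Bigr)dr
=\frac{1-\lambda^{-(\Delta+1)/k}}{\Delta+1}\ge\frac{p}{\Delta+1}.
\end{equation}
Since $S(u,v)$ is disjoint from $N[u]$, we obtain the following.

\begin{observation}\label{obs:mean}
An arc $(u,v)$ is good with probability $\rho\lambda^{-|S(u,v)|/k}$. Every edge $e$ satisfies $0\le X(e)\le\lambda$ and $\E X(e)=2\rho>1.145/(\Delta+1)$.
\end{observation}

Let $B(e)$ be the set of vertices at distance at most $3$ from an endvertex of $e$.

\begin{observation}\label{obs:local}
The labels on $B(e)$ determine $X(f)$ for all $f\in C(e)\cup\{e\}$, and hence they determine $\ell(e)$. At most $2\Delta^7$ edges $e'$ satisfy $B(e)\cap B(e')\ne\emptyset$.
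\end{observation}
\begin{proof}
The weight of an edge depends only on the labels of its endvertices and their neighbors. Both endvertices of an edge in $C(e)$ are within distance $2$ of an endvertex of $e$. This gives the first assertion. If $B(e)$ meets $B(e')$, then $e'$ has an endvertex within distance $6$ of an endvertex of $e$. There are at most $2\sum_{j=0}^6(\Delta-1)^j\le2\Delta^6$ such vertices.
\end{proof}

Our main estimate says that the load of an edge, averaged with respect to its own weight, is at most $Q$.

\begin{lemma}\label{lemma:load}
Every edge $e$ of $G$ satisfies $\E[X(e)\ell(e)]\le Q\,\E X(e)$.
\end{lemma}

\section{The proof of Lemma~\ref{lemma:load}}\label{sec:3}

Fix an arc $(u,v)$. Since $\E X(uv)=2\rho$, it is enough to show that
\begin{equation}\label{eq:goal}
\E[X(u,v)\ell(uv)]\le\rho Q.
\end{equation}
Write $T=T(u,v)$, $S=S(u,v)$ and $s=|S|/k$, so that $|T|/k=1-s$. For $w\in S$, let $O(w)=N(w)\setminus(N[u]\cup N[v])$. By Observation~\ref{obs:types},
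\begin{equation}\label{eq:split}
\E[X(u,v)\ell(uv)]\le\sum_{w\in T}\E[X(u,v)X(u,w)]
+\sum_{w\in S}\sum_{x\in O(w)}\E[X(u,v)X(x,w)].
\end{equation}

We bound the two sums separately. An edge between $T$ and $S$ raises the first bound, because it makes two arcs at $u$ more likely to be good together. It lowers the second bound, because it uses an edge at a vertex of $S$ that could otherwise lead to another center. We then combine the two bounds by counting the nonadjacent pairs between $T$ and $S$ from both sides.

For $w\in T$, let $n(w)=|S\setminus N(w)|$. For $w\in S$, let $n(w)=|T\setminus N(w)|$.

\begin{claim}\label{claim:type1}
For every $w\in T$, we have $\E[X(u,v)X(u,w)]=\rho\lambda^{s-n(w)/k}$.
\end{claim}
\begin{proof}
Let $S'=S(u,w)$. Both arcs are good exactly when $u$ is a center and $S\cup S'$ has no active vertex. The set $S\cup S'$ is disjoint from $N[u]$, so this has probability $\rho\lambda^{-|S\cup S'|/k}$. Multiplying by $\lambda^{(|S|+|S'|)/k}$ gives $\rho\lambda^{|S\cap S'|/k}$. Finally, $S\cap S'=S\cap N(w)$ has $|S|-n(w)$ elements.
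\end{proof}

\begin{claim}\label{claim:type2}
For every $w\in S$, we have
\[
\sum_{x\in O(w)}\E[X(u,v)X(x,w)]\le\frac{\theta}{k}\bigl(1-\lambda^{-s-n(w)/k}\bigr).
\]
\end{claim}
\begin{proof}
Let $h=|N(w)\setminus N(u)|/k$ and $b=|N(w)\cap S|/k$. The vertex $v$ and the vertices of $N(w)\cap T$ are common neighbors of $u$ and $w$. Hence $hk\le k-|N(w)\cap T|$, that is,
\begin{equation}\label{eq:h}
h\le s+n(w)/k\le1.
\end{equation}
As $u\notin N(w)$, the set $N(w)\setminus N(u)$ is the disjoint union of $N(w)\cap S$ and $O(w)$. So $|O(w)|=(h-b)k$. By regularity, we also have $|N(u)\setminus N(w)|=hk$.

Fix $x\in O(w)$, and let $S'=S(x,w)\subseteq N(w)$. If $(u,v)$ and $(x,w)$ are both good, then the following three events occur:
\begin{enumerate}
\item[(i)] $x$ is active;
\item[(ii)] $u$ is active, and its label is smaller than all labels on $N(u)\setminus N(w)$;
\item[(iii)] $S\cup S'$ has no active vertex.
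\end{enumerate}
They depend on the pairwise disjoint sets $\{x\}$, $N[u]\setminus N(w)$ and $S\cup S'$, so they are independent. Their probabilities are at most $\theta/k$, $\frac1k\int_0^\theta\exp(-hr)\,dr$ and $\lambda^{-|S\cup S'|/k}$, respectively. Multiplying by $\lambda^{(|S|+|S'|)/k}$ and using $|S\cap S'|\le bk$, we get
\[
\E[X(u,v)X(x,w)]\le\frac{\theta}{k^2}\,\lambda^{b}\int_0^\theta\exp(-hr)\,dr.
\]
The factor $\lambda^b$ is paid for by the smaller number of choices of $x$. Indeed, $0\le b\le h\le1$ and $\theta<1$ give
\[
(h-b)\lambda^b\le h(1-b)\exp(b)\le h.
\]
Therefore the sum over $x\in O(w)$ is at most
\[
\frac{\theta}{k}\,h\int_0^\theta\exp(-hr)\,dr=\frac{\theta}{k}\bigl(1-\lambda^{-h}\bigr),
\]
and \eqref{eq:h} finishes the proof.
\end{proof}

Let
\[
\Sigma_1=\sum_{w\in T}\lambda^{s-n(w)/k},\qquad
\Sigma_2=\sum_{w\in S}\bigl(1-\lambda^{-s-n(w)/k}\bigr),
\]
and define
\begin{align*}
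f_1(s)&=(1-s)\lambda^s+\frac{\theta}{p}\,s\bigl(1-\lambda^{-s}\bigr),\\
f_2(s)&=1-s+\frac{\theta}{p}\,s\bigl(1-\lambda^{-s}+\theta(1-s)\lambda^{-s}\bigr).
\end{align*}

\begin{claim}\label{claim:count}
$\Sigma_1+\frac{\theta}{p}\Sigma_2\le k\max\{f_1(s),f_2(s)\}$.
\end{claim}
\begin{proof}
Write the number of nonadjacent pairs in $T\times S$ as $\nu|T||S|$ with $0\le\nu\le1$, taking $\nu=0$ if $T$ or $S$ is empty. Then
\[
\sum_{w\in T}n(w)=\nu|T||S|=\sum_{w\in S}n(w).
\]
If $S\ne\emptyset$ and $w\in T$, convexity gives $\lambda^{s-n(w)/k}\le\bigl(1-\frac{n(w)}{|S|}\bigr)\lambda^s+\frac{n(w)}{|S|}$. Thus
\[
\Sigma_1\le k(1-s)\bigl((1-\nu)\lambda^s+\nu\bigr),
\]
and this also holds if $S=\emptyset$. For $w\in S$ we use $\lambda^{-n(w)/k}\ge1-\theta n(w)/k$, which yields
\[
\Sigma_2\le ks\bigl(1-\lambda^{-s}+\nu\theta(1-s)\lambda^{-s}\bigr).
\]
Together these give $\Sigma_1+\frac{\theta}{p}\Sigma_2\le k\bigl((1-\nu)f_1(s)+\nu f_2(s)\bigr)$.
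\end{proof}

\begin{claim}\label{claim:numeric}
If $0\le s\le1$, then $f_1(s)\le1.03$ and $f_2(s)\le1.03$.
\end{claim}
\begin{proof}
Expanding $\lambda^s$ as a power series, we have
\[
(1-s)\lambda^s=1-\sum_{j\ge1}\frac{\theta^{j-1}(j-\theta)}{j!}s^j
\le1-0.15s-0.488s^2-0.2588s^3-0.08s^4.
\]
By \eqref{eq:constants} and the inequality $1-\exp(-z)\le z-z^2/2+z^3/6$ for $z\ge0$,
\[
\frac{\theta}{p}\,s\bigl(1-\lambda^{-s}\bigr)\le1.263s^2-0.5364s^3+0.153s^4.
\]
Consequently,
\begin{align*}
1.03-f_1(s)&\ge0.03+0.15s-0.775s^2+0.795s^3-0.075s^4\\
&=s(s-0.6)^2(0.705-0.075s)+(0.098s^2-0.1038s+0.03).
\end{align*}
The first term is nonnegative. The second is positive, since $0.1038^2<4\cdot0.098\cdot0.03$.

Now write $f_2(s)=1-s+\frac{\theta}{p}sg(s)$, where $g(s)=1-\lambda^{-s}+\theta(1-s)\lambda^{-s}\ge0$. We have $g(0)=\theta$ and
\[
g'(s)=-\theta^2(1-s)\lambda^{-s}\le-\theta^2(1-s)^2.
\]
For $s\le\frac12$, integration gives $g(s)\le\theta-\theta^2s(1-s+s^2/3)\le0.85-0.42s$. Hence
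\[
f_2(s)\le1+0.263s-0.62s^2\le1+\frac{0.263^2}{4\cdot0.62}<1.03.
\]
For $s\ge\frac12$, we have $g(s)\le g(\frac12)\le0.64$. Then $\frac{\theta}{p}g(s)<1$, and so $f_2(s)\le1$.
\end{proof}

By \eqref{eq:split} and Claims~\ref{claim:type1} and~\ref{claim:type2}, the left side of \eqref{eq:goal} is at most $\rho\Sigma_1+\frac{\theta}{k}\Sigma_2$. Using \eqref{eq:rho}, and then Claims~\ref{claim:count} and~\ref{claim:numeric}, we obtain
\[
\rho\Sigma_1+\frac{\theta}{k}\Sigma_2
\le\frac{\rho(\Delta+1)}{k}\Bigl(\Sigma_1+\frac{\theta}{p}\Sigma_2\Bigr)
\le1.03\rho(\Delta+1)=\rho Q.
\]
This proves \eqref{eq:goal}, and with it Lemma~\ref{lemma:load}.\qed

\section{The proofs of Theorems~\ref{main-explicit}, \ref{main-list} and~\ref{main-forest}}\label{sec:4}

Lemma~\ref{lemma:load} bounds the load only on average, while greedy coloring needs a bound at every edge. We get one by shifting weight away from the edges of large load. Let
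\[
Y(e)=X(e)\max\{0,\,2-\ell(e)/Q\},\qquad
C^+(e)=\{f\in C(e):\ell(f)\ge\ell(e)\}.
\]

\begin{claim}\label{claim:Y}
For every edge $e$, the following hold.

$(1)$ $0\le Y(e)\le4.7$ and $\E Y(e)\ge1.145/(\Delta+1)$.

$(2)$ $\sum_{f\in C^+(e)}Y(f)\le Q$ for every labeling.
\end{claim}
\begin{proof}
We have $0\le Y(e)\le2\lambda<4.7$. By Lemma~\ref{lemma:load},
\[
\E Y(e)\ge2\E X(e)-\E[X(e)\ell(e)]/Q\ge\E X(e),
\]
so (1) follows from Observation~\ref{obs:mean}. Every $f\in C^+(e)$ satisfies $Y(f)\le X(f)\max\{0,2-\ell(e)/Q\}$. The sum in (2) is therefore at most $\ell(e)\max\{0,2-\ell(e)/Q\}$, which is at most $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-explicit}]
Let $R=\lceil30000\ln\Delta\rceil$ and $m=R(\Delta+1)$. Since $\Delta\ge10^{12}$, we have $m\le10^{-6}\Delta^2$. Take $m$ independent labelings, and let $\ell_i$, $Y_i$ and $C_i^+$ refer to the $i$th one. Put $W(e)=\sum_{i=1}^mY_i(e)$.

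By Claim~\ref{claim:Y}(1), $\E W(e)\ge1.145R$. Lemma~\ref{lemma:chernoff} with $\delta=0.05$ gives
\[
\Pr\bigl(W(e)\le1.085R\bigr)\le\exp\Bigl(-\frac{0.05^2\cdot1.145R}{2\cdot4.7}\Bigr)\le\Delta^{-9}.
\]
By Observation~\ref{obs:local}, each of these events is mutually independent of all but at most $2\Delta^7$ of the others. So Lemma~\ref{lemma:LLL} lets us fix the labelings in such a way that $W(e)>1.085R$ for every edge $e$.

Next, let each edge $e$ independently choose an index $\sigma(e)\in[1,m]$, where $\sigma(e)=i$ with probability $Y_i(e)/W(e)$. For an edge $e$ and $i\in[1,m]$, let
\[
Z(e,i)=|\{f\in C_i^+(e):\sigma(f)=i\}|.
\]
This is a sum of independent indicator variables. Set $\mu=0.95(\Delta+1)/R$. By Claim~\ref{claim:Y}(2),
\[
\E Z(e,i)\le\frac{Q}{1.085R}\le\mu.
\]
Since $\Delta\ge10^{12}$, we have $\mu\ge40000\ln\Delta$. Lemma~\ref{lemma:chernoff} now gives
\[
\Pr\bigl(Z(e,i)\ge1.04\mu\bigr)\le\exp(-0.04^2\mu/3)\le\Delta^{-20}.
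\]
The variables $Z(e,i)$ and $Z(e',j)$ involve a common choice only if $C(e)\cap C(e')\ne\emptyset$. For a given $e$, this holds for at most $(2\Delta^2)^2m\le\Delta^6$ pairs $(e',j)$. By Lemma~\ref{lemma:LLL}, we can fix $\sigma$ so that $Z(e,i)<1.04\mu$ for all $e$ and $i$.

For each $i\in[1,m]$, color the edges of $\sigma^{-1}(i)$ greedily, in nonincreasing order of $\ell_i$, from a separate palette of $\lceil1.04\mu\rceil$ colors. When an edge $e$ is reached, the earlier edges of $\sigma^{-1}(i)$ that conflict with it all lie in $C_i^+(e)$. There are fewer than $1.04\mu$ of them, so a color is available. The result is an injective edge coloring of $G$, and the number of colors is at most
\[
m(1.04\mu+1)=0.988(\Delta+1)^2+m\le0.99\Delta^2.\qedhere
\]
\end{proof}

With lists we cannot reserve a palette for each labeling. Instead we take one labeling for each color and use it to shorten the lists.

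\begin{proof}[Proof of Theorem~\ref{main-list}]
Let each edge $e$ have a list $L(e)$ of $K=\lfloor0.9\Delta^2\rfloor$ colors. (Edges added to make $G$ regular receive arbitrary lists.) For each color $\alpha$, take an independent labeling, with weights $X_\alpha$. Then, using an independent coin for each pair $(e,\alpha)$, let $I_\alpha(e)=1$ with probability $X_\alpha(e)/3$ and $I_\alpha(e)=0$ otherwise. Define
\[
L'(e)=\{\alpha\in L(e):I_\alpha(e)=1\},\qquad
M(e)=\sum_{\alpha\in L(e)}I_\alpha(e)\sum_{f\in C(e)}I_\alpha(f).
\]

Let $a=\E|L'(e)|=2\rho K/3$. We have $0.9\cdot1.145/1.03>1.0004$, so Observation~\ref{obs:mean} shows that $a\ge1.0004\,Q/3$ for large $\Delta$. By Lemma~\ref{lemma:load},
\[
\E M(e)=\frac{K}{9}\,\E[X(e)\ell(e)]\le\frac{aQ}{3}.
\]
Different colors contribute independently to $|L'(e)|$ and to $M(e)$. Each color contributes at most $1$ to the former and, by Observation~\ref{obs:types}, at most $k$ to the latter. Let $\delta=10^{-4}$. By Lemma~\ref{lemma:chernoff}, the inequalities
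\begin{equation}\label{eq:lists}
|L'(e)|\ge(1-\delta)a,\qquad M(e)\le(1+\delta)aQ/3
\end{equation}
both hold with probability $1-\exp(-\Omega(\Delta))$. They depend only on the labels on $B(e)$ and the coins of edges inside $B(e)$. By Observation~\ref{obs:local} and Lemma~\ref{lemma:LLL}, for large $\Delta$ there is an outcome in which \eqref{eq:lists} holds for every edge $e$.

Put $D=\frac{1+\delta}{1-\delta}\cdot\frac Q3$. Then $M(e)\le D|L'(e)|$ and
\[
|L'(e)|\ge1.0004\,\frac{(1-\delta)^2}{1+\delta}\,D\ge(1+\delta/2)D.
\]
Let $H$ be the graph on $E(G)$ in which two edges of $G$ are adjacent when they conflict. For $H$ with the lists $L'$, the sum in Theorem~\ref{thm:average} is at most $M(e)$. That theorem, with $\varepsilon=\delta/2$, gives an injective edge coloring of $G$ from the lists $L'(e)\subseteq L(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-forest}]
Here $G$ need not be regular. Let $t$ be the largest number of edges in an induced star forest of $G$, that is, the largest number of pairwise nonconflicting edges.

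Starting from $G$, repeat the following step as long as the current graph has an edge. Choose a vertex $u$ that is not isolated and a maximal independent subset $I$ of its current neighborhood. Record the star from $u$ to $I$, and delete $I$ together with all its neighbors. This deletes at most $(\Delta+1)|I|$ vertices. By the maximality of $I$, they include $u$ and all its current neighbors. Hence the recorded stars form an induced star forest, and at most $(\Delta+1)t$ vertices are deleted in total. The set $J$ of remaining vertices is independent, and
\[
2|E(G)|\le\Delta(\Delta+1)t+\sum_{v\in J}d(v).
\]

Now take a random labeling of a $\Delta$-regular graph that contains $G$ as an induced subgraph. Consider the arcs of $G$ whose leaves lie in $J$. There are $\sum_{v\in J}d(v)$ of them, and each is good with probability at least $\rho/\lambda>\frac{1}{5(\Delta+1)}$. By Observation~\ref{obs:types}, the good ones give pairwise nonconflicting edges. Taking expectations, we get $\sum_{v\in J}d(v)\le5(\Delta+1)t$. Thus $2|E(G)|\le(\Delta+1)(\Delta+5)t$.
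\end{proof}

\section{Summary}\label{sec:5}

We have proved Conjecture~\ref{conj:MSY} for $\Delta\ge10^{12}$, and shown that for large $\Delta$ its bound can be lowered to $0.9\Delta^2$, also for lists. We have not proved the conjecture for smaller $\Delta$. The threshold was not optimized, but the argument relies on concentration, so small degrees will need a different method.

The coefficient $0.9$ is probably not optimal. In $K_{\Delta+1}$ a center exists with probability only about $p$, which by itself costs our method about $\Delta^2/(2p)>0.87\Delta^2$ colors. A larger $\theta$ reduces this loss but increases the correlations in Claims~\ref{claim:type1} and~\ref{claim:type2}. On the other hand, Theorem~\ref{main-forest} shows that dividing $|E(G)|$ by the size of a largest possible color class never gives a lower bound above $\frac12(\Delta+1)(\Delta+5)$. This suggests the following.

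\begin{conjecture}
Every graph $G$ with maximum degree $\Delta$ satisfies $\chi'_{\inj}(G)\le(\frac12+o(1))\Delta^2$ as $\Delta\to\infty$.
\end{conjecture}

One may also ask whether complete graphs are exactly extremal.

\medskip
\noindent{\bf Problem 1}: Does $\chi'_{\inj}(G)\le\binom{\Delta+1}{2}$ hold for every graph $G$ whose maximum degree $\Delta$ is sufficiently large?

\end{document}
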